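# The coherence problem for 2-monads on Cat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a pseudoalgebra for a finitary 2-monad on $\mathbf{Cat}$ need not be equivalent to a strict algebra. The counterexample is a 2-monad for permutative categories with a strict factorization system. We then classify the possible failures. A pseudoalgebra is strictifiable exactly when some pseudomorphism from it to a strict algebra kills no automorphism. As a finitary 2-monad varies within its equivalence class, its strictifiable pseudoalgebras range over precisely the quasivarieties containing the free algebras. We also show that coherence is undecidable for finitely presented 2-monads on $\mathbf{Cat}$, and that it fails for some accessible 2-monad on every locally presentable 2-category in which a 1-cell has a non-trivial automorphism.

## 1. Introduction

Call a pseudoalgebra for a 2-monad $T$ *strictifiable* if it is equivalent in $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ to a strict algebra. Say that $T$ *satisfies coherence* if all its pseudoalgebras are strictifiable. For the strict monoidal category 2-monad, this is the unbiased form of Mac Lane's strictification theorem. Determining how far that theorem extends is a central problem of two-dimensional monad theory.

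### Previous results

Coherence is known in three general situations:

* $T$ is flexible [2, 10];
* $T$ is a 2-monad on $\mathbf{Cat}$ preserving bijective-on-objects functors (Power [15]; for other bases see [9]);
* $T$ preserves reflexive codescent objects (Lack [9]; see also Lucatelli Nunes [12]).

For an accessible 2-monad on a locally presentable 2-category, Lack [9] constructs a universal pseudomorphism $A\to A'$ from any pseudoalgebra to a strict algebra. Here $A'$ is a codescent object. Štěpán [18] computes lax versions of such objects using double categories and factorization systems. His work is motivated by the lax form of the coherence problem [11, 19].

Lack gave a counterexample to coherence on a poorly behaved 2-category [9, Example 3.1]. The strongest negative result is due to Shulman [17]: coherence fails for the finitary 2-monad for strict 3-categories on $\mathbf{Cat}$-enriched 2-graphs. To my knowledge, no finitary or accessible counterexample was known on $\mathbf{Cat}$ itself. Nor was there a description of the classes of pseudoalgebras that can occur as the strictifiable ones.

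### New results

**Theorem A.** *There is a finitary 2-monad $T$ on $\mathbf{Cat}$ whose strict algebras are the permutative categories with a strict factorization system $(\mathcal E,\mathcal M)$ such that both classes are closed under $\otimes$ and the symmetries lie in $\mathcal E$. The category of finite sets carries a pseudo $T$-algebra structure that is not strictifiable.*

A 1-cell $f:A\to B$ is *isofaithful* if $fg=1$ implies $g=1$, for every $z:X\to A$ and every invertible $g:z\Rightarrow z$. In $\mathbf{Cat}$ this means that $f$ is injective on automorphism groups.

**Theorem B.** *Let $T$ be any 2-monad on $\mathbf{Cat}$. A pseudoalgebra $A$ is strictifiable if and only if it admits an isofaithful pseudomorphism to a strict algebra. If $T$ is accessible, then $A\to A'$ is an equivalence if and only if it is isofaithful.*

A *weak equivalence* of 2-monads is a strict morphism of 2-monads whose components are equivalences. It induces an equivalence between the 2-categories of pseudoalgebras (Lemma 2.1). For a finitary 2-monad, call a class $\mathcal V$ of pseudoalgebras a *quasivariety* if:

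* $\mathcal V$ is closed under reduced products, which include products (see §2);
* whenever $A\to B$ is an isofaithful pseudomorphism and $B\in\mathcal V$, also $A\in\mathcal V$.

The main theorem is the following classification.

**Theorem C.** *Let $S$ be a finitary 2-monad on $\mathbf{Cat}$, and let $\mathcal V$ be a class of pseudo $S$-algebras closed under equivalence. The following are equivalent.*

1. *There are weak equivalences $S\leftarrow R\to T$ of finitary 2-monads under which $\mathcal V$ corresponds to the class of strictifiable pseudo $T$-algebras.*
2. *$\mathcal V$ is a quasivariety containing the free algebras.*

Theorems B and C also hold on powers of $\mathbf{Cat}$ and on Shulman's base. The next result shows that the failure he found has counterparts on almost every base.

**Theorem D.** *Let $\mathcal K$ be a locally $\lambda$-presentable 2-category in which some 1-cell has a non-identity automorphism. Then some 2-monad on $\mathcal K$ preserves $\lambda$-filtered colimits and fails coherence.*

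Some such hypothesis is needed, since on a locally discrete 2-category every pseudoalgebra is strict.

**Theorem E.** *The following hold on $\mathbf{Cat}$.*

(a) *The 2-monads for strict monoidal categories, for permutative categories, and for categories with chosen finite colimits are each weakly equivalent to a finitary 2-monad that fails coherence.*

(b) *For every non-discrete finitely presentable category $J$, coherence fails for some finitely presented 2-monad whose only operation, apart from constants, is one functor $A^J\to A$.*

(c) *No algorithm decides from a finite presentation whether a 2-monad satisfies coherence.*

(d) *There is a finitary 2-monad that preserves bijective-on-objects functors and fails coherence for colax algebras.*

A 2-monad presented using only finite discrete arities is strongly finitary [5], and Power's theorem applies to it. Part (b) shows that no further finite arity can be allowed in that statement. Part (d) shows that Power's hypothesis does not suffice for lax coherence.

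The main tool is Theorem 5.1. Given implications of the form "if this equation holds, then that automorphism is trivial" that are valid in free algebras, it imposes them on the strict algebras without changing the pseudoalgebras.

## 2. Preliminaries

All 2-monads are strict, and we use the axiom of choice. We write $T\text{-}\mathrm{Alg}_s$ for strict algebras and strict morphisms, and $\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}$ for pseudoalgebras and pseudomorphisms [2, 9]. A pseudoalgebra has an action $a:TA\to A$ and constraints $\alpha:a\circ Ta\cong a\mu$ and $\iota:1\cong a\eta$. A pseudomorphism $f$ has a constraint $\bar f:b\circ Tf\cong fa$.

We use the standard facts on transport of structure [6]. Pseudoalgebra structure transports along equivalences of objects and along invertible 2-cells between actions. Pseudomorphism structure transports along invertible 2-cells. A pseudomorphism whose underlying 1-cell is an equivalence is itself an equivalence.

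Local presentability is meant in the enriched sense [4]. If $\mathcal K$ is locally $\lambda$-presentable, its $\lambda$-presentable objects detect equality of 1-cells and of 2-cells. If a 2-monad $S$ on $\mathcal K$ preserves $\lambda$-filtered colimits, then $S\text{-}\mathrm{Alg}_s$ is cocomplete, and its limits and $\lambda$-filtered colimits are computed in $\mathcal K$ [2]. Presentations of 2-monads are as in [7]. For a group $G$, we write $BG$ for the corresponding one-object category.

**Lemma 2.1.** *Let $\varphi:S\to T$ be a weak equivalence of 2-monads on $\mathcal K$. Then restriction*
$$\varphi^*:\mathrm{Ps}\text{-}T\text{-}\mathrm{Alg}\to\mathrm{Ps}\text{-}S\text{-}\mathrm{Alg}$$
*is an isomorphism on hom-categories, and every pseudo $S$-algebra is isomorphic to one in its image. Moreover $SX\simeq\varphi^*TX$ for each $X$.*

*Proof.* The maps $\varphi_n:S^nA\to T^nA$ induced by $\varphi$ are equivalences. Hence the restriction functors $\mathcal K(T^nA,B)\to\mathcal K(S^nA,B)$ are equivalences.

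The 2-functor $\varphi^*$ restricts every piece of structure along the appropriate $\varphi_n$. Each axiom for a pseudoalgebra, pseudomorphism or algebra 2-cell restricts to the corresponding axiom for $S$. Since restriction is bijective on 2-cells between given 1-cells, the first assertion follows.

Given a pseudo $S$-algebra $(A,a)$, choose $b:TA\to A$ with $b\varphi_A\cong a$. After transport we may assume $b\varphi_A=a$. The constraints for $a$ are then restrictions of unique constraints for $b$, and these satisfy the axioms.

Finally, $\varphi_X:SX\to\varphi^*TX$ is a strict morphism and an equivalence. ∎

Suppose that $\mathcal K$ is locally finitely presentable and $T$ is finitary. For pseudoalgebras $(A_i)_{i\in I}$ and a filter $\mathcal F$ on $I$, possibly improper, the *reduced product* is
$$\prod\nolimits_{\mathcal F}A_i=\operatorname*{colim}_{U\in\mathcal F}\ \prod_{i\in U}A_i .$$
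The products carry componentwise structure, which the projections preserve strictly. Since $T$ is finitary, the colimit inherits this structure. The same argument applies to families of pseudomorphisms and of 2-cells.

Thus reduced product is a 2-functor, and so it preserves equivalences. It takes strict algebras to strict algebras and commutes with restriction along morphisms of finitary 2-monads. Lemma 2.1 therefore gives the following.

**Corollary 2.2.** *A weak equivalence of finitary 2-monads induces a bijection between their quasivarieties containing the free algebras.* ∎

## 3. The counterexample

A *strict factorization system* consists of two wide subcategories $\mathcal E,\mathcal M$ such that every morphism $f$ is uniquely of the form $m_fe_f$, with $e_f\in\mathcal E$ and $m_f\in\mathcal M$.

Let $\mathsf QX=X^{\mathbf 2}$ be the arrow category 2-monad. Its strict algebras are the categories with a strict factorization system, and its strict morphisms are the functors preserving both classes [3, 16]. The action $\operatorname{im}:\mathsf QX\to X$ sends $f$ to the codomain of $e_f$. It sends a square $(u,v):f\to f'$ to the unique $w$ with
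$$we_f=e_{f'}u,\qquad m_{f'}w=vm_f. \tag{1}$$
By this uniqueness, every natural transformation between strict morphisms is an algebra 2-cell.

Let $\mathsf P$ be the 2-monad for permutative categories. The objects of $\mathsf PX$ are finite lists. A morphism $(\rho;f_1,\dots,f_n)$ consists of a permutation $\rho$ and morphisms $f_i:x_i\to y_{\rho(i)}$.

**Proof of Theorem A.**

*The 2-monad.* A strict factorization system on $X$ induces one on $\mathsf PX$. Its left class consists of the $(\rho;e_1,\dots,e_n)$ with all $e_i\in\mathcal E$. Its right class consists of the $(\mathrm{id};m_1,\dots,m_n)$ with all $m_i\in\mathcal M$. The unit and multiplication of $\mathsf P$ preserve both classes, so $\mathsf P$ lifts to $\mathsf Q\text{-}\mathrm{Alg}_s$.

By Beck's theory of distributive laws [1], $T=\mathsf{PQ}$ is a 2-monad. Its strict algebras are the $\mathsf Q$-algebras $X$ with a $\mathsf P$-action $\mathsf PX\to X$ preserving both classes. These are the structures in the statement. Since $\mathsf P$ and $\mathsf Q$ are finitary, so is $T$.

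*The pseudoalgebra.* The 2-monad $\mathsf Q$ lifts to $\mathsf P\text{-}\mathrm{Alg}_s$, using the pointwise tensor product of arrows. So $S=\mathsf{QP}$ is also a 2-monad. Its strict algebras are the permutative categories with a strict factorization system for which $\operatorname{im}$ is strict symmetric monoidal.

By uniqueness of factorizations and uniqueness in (1), this last condition holds whenever both classes are closed under $\otimes$. We obtain a 2-functor $T\text{-}\mathrm{Alg}_s\to S\text{-}\mathrm{Alg}_s$ over $\mathbf{Cat}$. It corresponds to a morphism $\varphi:S\to T$ with
$$\varphi_X=\operatorname{im}_{\mathsf{PQ}X}\circ\,\mathsf{QP}\eta^{\mathsf Q}_X .$$

Let $c_X:\mathsf{PQ}X\to\mathsf{QP}X$ send a list of arrows $(f_1,\dots,f_n)$ to the arrow $(\mathrm{id};f_1,\dots,f_n)$. In a commutative square between two such arrows, the other two sides have the same permutation. So $c_X$ is fully faithful. It is essentially surjective, because we can reorder the domain of any arrow.

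For any $\mathsf Q$-algebra $Y$ we have $\operatorname{im}_{\mathsf PY}\circ\, c_Y=\mathsf P(\operatorname{im}_Y)$. Naturality of $c$ now gives
$$\varphi_Xc_X=\mathsf P(\mu^{\mathsf Q}_X\circ\mathsf Q\eta^{\mathsf Q}_X)=1.$$
Hence $\varphi$ is a weak equivalence.

Let $A$ be the permutative category of finite ordinals and all functions, with tensor product $+$. Give it the strict factorization system (identities, all morphisms), for which $\operatorname{im}=\operatorname{dom}$. This is a strict $S$-algebra. By Lemma 2.1 it comes from a pseudo $T$-algebra, whose action may be taken to be
$$(f_1,\dots,f_n)\longmapsto \operatorname{dom}f_1+\dots+\operatorname{dom}f_n .$$

*The obstruction.* Let $F:A\to B$ be a pseudomorphism to a strict $T$-algebra. Restricting to $\mathsf P$ and to $\mathsf Q$ shows that $F$ is strong symmetric monoidal and that
$$\operatorname{im}_B\circ\,\mathsf QF\cong F\circ\operatorname{dom}.$$
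Apply naturality of this isomorphism to the square $(1,g):1_{\operatorname{dom}g}\to g$. It shows that $e_{Fg}=\operatorname{im}_B(1,Fg)$ is invertible for every morphism $g$ of $A$.

Now let $g:1+1\to1$ be the unique map, and let $\tau$ be the transposition of $1+1$. Let $w:F1\otimes F1\to F(1+1)$ be the monoidal constraint, and let $\sigma$ be the symmetry of $F1\otimes F1$. Thus $w\sigma=(F\tau)w$.

Put $h=(Fg)w$. The square $(w,1):h\to Fg$ is invertible, so (1) shows that $e_h$ is invertible. Since $g\tau=g$, we have
$$m_h(e_h\sigma)=h\sigma=h=m_he_h .$$
As $\sigma\in\mathcal E$, both sides are $(\mathcal E,\mathcal M)$-factorizations. Hence $e_h\sigma=e_h$. It follows that $\sigma=1$, and so $F\tau=1$. Thus $F$ is not an equivalence. ∎

**Remark 3.1.** Both factors of $T$ satisfy coherence. For $\mathsf P$ this is Power's theorem.

A pseudo $\mathsf Q$-algebra is, up to isomorphism, a category $A$ with an orthogonal factorization system $(\mathcal E,\mathcal M)$ and chosen factorizations $k=m_ke_k$ through objects $z_k$. The pseudomorphisms are the functors preserving both classes [8]. Form the equivalent category whose objects are the arrows $k$ of $A$, with hom-sets $A(z_k,z_{k'})$. Put
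$$\mathcal E'=\{h\in\mathcal E: he_k=e_{k'}\},\qquad \mathcal M'=\{h\in\mathcal M: m_{k'}h=m_k\}.$$
An $(\mathcal E',\mathcal M')$-factorization of $h:k\to k'$ must pass through $l=m_{k'}he_k$. It exists and is unique because $(\mathcal E,\mathcal M)$-factorizations of $h$ and of $l$ are unique up to unique isomorphism. This strictifies $A$.

So coherence is not preserved by composition along distributive laws.

## 4. The only obstruction

A 1-cell $p:A\to B$ is a *discrete isofibration* if every invertible 2-cell $y\Rightarrow pz$ equals $p\ell$ for a unique invertible 2-cell $\ell$ with codomain $z$. In particular, an invertible 2-cell that $p$ sends to an identity is an identity. Consider the following condition on a 2-category.

> **(H)** For every isofaithful $f:A\to B$ there is an equivalence $w:A_1\to A$ such that $fw$ is isomorphic to a discrete isofibration.

**Lemma 4.1.** *Condition (H) holds in $\mathbf{Cat}$, in $\mathbf{Cat}^I$ for any set $I$, and in the 2-category of $\mathbf{Cat}$-enriched 2-graphs.*

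*Proof.* In $\mathbf{Cat}$, let $L$ have as objects the triples $(x,b,\beta:b\cong fx)$, with morphisms those of $A$. Define $p:L\to B$ by $p(x,b,\beta)=b$ and $p(g)=\beta'^{-1}f(g)\beta$. The projection $L\to A$ is an equivalence. The functor $p$ is an isofibration isomorphic to $L\to A\to B$, and so it is isofaithful.

Relate two objects of $L$ if they are joined by an isomorphism that $p$ sends to an identity. Such an isomorphism is unique, by isofaithfulness. Let $A_1\subseteq L$ be the full subcategory on one representative of each class. Then $A_1\to A$ is an equivalence.

To lift an isomorphism along $p|_{A_1}$, lift it in $L$ and replace its domain by the representative. Two lifts differ by an isomorphism between representatives that lies over an identity, so they are equal. Natural isomorphisms now lift uniquely, component by component.

In the other two cases, apply this construction to each component or to each hom-category. ∎

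The following includes Theorem B.

**Theorem 4.2.** *Let $T$ be a 2-monad on a 2-category $\mathcal K$ satisfying (H). A pseudoalgebra $A$ is strictifiable if and only if it has an isofaithful pseudomorphism to a strict algebra. If $\mathcal K$ is locally presentable and $T$ is accessible, these conditions hold if and only if $A\to A'$ is isofaithful, and if and only if $A\to A'$ is an equivalence.*

*Proof.* Equivalences are isofaithful, which gives one direction.

Conversely, let $p:A\to B$ be an isofaithful pseudomorphism with $(B,b)$ strict. By (H) and transport of structure, we may assume that $p$ is a discrete isofibration. Lift $\bar p:b\circ Tp\Rightarrow pa$ to an invertible $\ell:a_1\Rightarrow a$. Transport along $\ell$ gives an isomorphic pseudoalgebra $(A,a_1,\alpha_1,\iota_1)$.

For this structure, the constraint of $p$ is $p\ell^{-1}\cdot\bar p=1$. Since $B$ is strict, the two pseudomorphism axioms now say that $p\alpha_1$ and $p\iota_1$ are identities. Hence $\alpha_1$ and $\iota_1$ are identities, and $(A,a_1)$ is strict.

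For the last assertion, the unit $A\to A'$ is an equivalence when $A$ is strict [2, Theorem 4.2]. By 2-naturality it is an equivalence whenever $A$ is strictifiable. If it is isofaithful, then $A$ is strictifiable by the first part. ∎

## 5. Imposing laws on the strict algebras

In this section $\mathcal K$ is locally $\lambda$-presentable, and $S$ is a 2-monad preserving $\lambda$-filtered colimits. Condition (H) is not needed. For a strict algebra $A$ and a 1-cell $x:C\to A$, write $x^\sharp:SC\to A$ for the corresponding strict morphism.

A *law* $L$ consists of $\lambda$-presentable objects $C,D,W$, together with
$$d_0,d_1:D\to SC,\qquad r:W\to SC,\qquad \text{an invertible }\theta:r\Rightarrow r .$$
A strict algebra $A$ *satisfies* $L$ if, for every $x:C\to A$,
$$x^\sharp d_0=x^\sharp d_1\quad\Longrightarrow\quad x^\sharp\theta=1 .$$
If $A\to B$ is an isofaithful strict morphism and $B$ satisfies $L$, then so does $A$.

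**Theorem 5.1.** *Let $\Lambda$ be a set of laws satisfied by all free $S$-algebras. There is a weak equivalence $\varphi:S\to T$, with $T$ preserving $\lambda$-filtered colimits, such that a strict $S$-algebra is the restriction of a strict $T$-algebra if and only if it satisfies $\Lambda$.*

The construction equips algebras with chosen isomorphic copies of certain elements. Adjoining homotopically trivial choices is familiar from algebraically fibrant objects [14]. The additional ingredient is equation (2), which identifies two of the choices with a twist.

*Proof.* A *problem* in a strict algebra $A$ is a triple $(L,x,y)$, where $L\in\Lambda$, $x:C\to A$ and $y:D\to A$. A *marking* of $A$ assigns to each problem a 1-cell $u_L(x,y):W\to A$ and an invertible 2-cell
$$\kappa_L(x,y):x^\sharp r\Rightarrow u_L(x,y),$$
such that for all $L$ and $x$,
$$\kappa_L(x,x^\sharp d_1)=\kappa_L(x,x^\sharp d_0)\cdot x^\sharp\theta . \tag{2}$$
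In particular the codomains of the two sides agree.

Let $\mathbf M$ be the 2-category of marked algebras, strict morphisms preserving the markings, and all $S$-algebra 2-cells between these. We will take $T$ to be the 2-monad induced by the forgetful 2-functor $\mathbf M\to\mathcal K$.

*Step 1: expansions.* Call a strict morphism $j:A\to B$ an *expansion* if, for every strict algebra $Z$, the restriction functor
$$S\text{-}\mathrm{Alg}_s(B,Z)\to S\text{-}\mathrm{Alg}_s(A,Z)$$
is an equivalence that is surjective on objects. Such a $j$ has a strict retraction and is an equivalence in $S\text{-}\mathrm{Alg}_s$. Surjective equivalences of categories are stable under products, pullbacks and limits of towers. Hence expansions are stable under coproducts, pushouts and transfinite composition.

Let $\mathbb I$ be the free-living isomorphism. The map $SW\to S(\mathbb I\cdot W)$ given by an endpoint is an expansion, because it induces the evaluation functor $\mathcal K(W,Z)^{\mathbb I}\to\mathcal K(W,Z)$. Therefore, given any family of 1-cells $z_i:W_i\to A$, freely adjoining to $A$ new 1-cells $u_i$ and invertible 2-cells $z_i\Rightarrow u_i$ is an expansion.

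*Step 2: free markings.* Let $A$ satisfy $\Lambda$. We build a chain of expansions $(A_\alpha)_{\alpha\le\lambda}$, with $A_0=A$ and with colimits at limit ordinals. Along the way we define $\kappa$ on the problems of $A_\alpha$, with values in $A_{\alpha+1}$, so that (2) holds.

Suppose that $A_\alpha$ has been constructed. Its retraction to $A$ is a strict morphism and an equivalence, so $A_\alpha$ satisfies $\Lambda$. The maps in the chain are split monomorphisms, so the problems of earlier stages embed in those of $A_\alpha$. Call a problem *new* if it comes from no earlier stage.

The two problems $(L,x,x^\sharp d_0)$ and $(L,x,x^\sharp d_1)$ are either both new or both old, since each is old exactly when $x$ comes from an earlier stage. Group these two together, and leave every other problem by itself. This partitions the new problems into classes of size one or two.

Form $A_{\alpha+1}$ by freely adjoining, for each class, one invertible 2-cell out of $x^\sharp r$ with a new codomain. For a class of size one, this cell is the value of $\kappa$. For a class of size two, it is $\kappa_L(x,x^\sharp d_0)$, and (2) defines $\kappa_L(x,x^\sharp d_1)$.

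The only remaining instances of (2) are those with $x^\sharp d_0=x^\sharp d_1$. There (2) says that $x^\sharp\theta=1$, which holds because $A_\alpha$ satisfies $\Lambda$.

Since $C$ and $D$ are $\lambda$-presentable, every problem in $\widehat A=A_\lambda$ comes from an earlier stage. So $\widehat A$ is marked, and $j:A\to\widehat A$ is an expansion.

Let $Z$ be a marked algebra. A strict morphism $A\to Z$ extends uniquely to a marking-preserving morphism $\widehat A\to Z$. Indeed, the image of each adjoined cell is prescribed by the marking of $Z$. The second member of a class is then respected because $Z$ satisfies (2). Since $j$ is an equivalence, restriction along it is also bijective on 2-cells. Thus
$$\mathbf M(\widehat A,Z)\cong S\text{-}\mathrm{Alg}_s(A,Z).$$

*Step 3: the 2-monad.* Free algebras satisfy $\Lambda$, so $\mathbf M\to\mathcal K$ has the left 2-adjoint $X\mapsto\widehat{SX}$. Let $(T,\mu,\eta)$ be the induced 2-monad. The factorization of $\mathbf M\to\mathcal K$ through $S\text{-}\mathrm{Alg}_s$ gives a strict morphism $\varphi:S\to T$. Its components are the expansions $SX\to\widehat{SX}$, so it is a weak equivalence.

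The set of problems in a $\lambda$-filtered colimit of algebras is the colimit of their sets of problems. Hence $\mathbf M\to\mathcal K$ creates $\lambda$-filtered colimits, and $T$ preserves them.

*Step 4: the strict algebras.* Suppose that $A$ satisfies $\Lambda$. Put $\kappa_L(x,y)=x^\sharp\theta$ if $y=x^\sharp d_1$, and $\kappa_L(x,y)=1$ otherwise. This is a marking. The comparison $\mathbf M\to T\text{-}\mathrm{Alg}_s$ then gives a strict $T$-algebra restricting to $A$.

Conversely, let $(A,a)$ be a strict $T$-algebra. Both $\mu_A$ and $Ta$ preserve markings. For any problem $(L,x,y)$ in $TA$ we therefore have
$$a\,\kappa_L(x,y)=a\mu_A\,\kappa_L(\eta x,\eta y)=a\circ Ta\;\kappa_L(\eta x,\eta y)=a\,\kappa_L(\eta ax,\eta ay).$$
So $a\,\kappa_L(x,y)$ depends only on $L$, $ax$ and $ay$.

Let $x:C\to A$ satisfy $x^\sharp d_0=x^\sharp d_1$, and put $z=\eta_Ax$. Then $az^\sharp=x^\sharp$, so
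$$a\,\kappa_L(z,z^\sharp d_0)=a\,\kappa_L(z,z^\sharp d_1).$$
Apply $a$ to equation (2) for $z$, and cancel this invertible 2-cell. We obtain $x^\sharp\theta=1$. ∎

Together with Lemma 2.1, this gives the form in which we use the theorem.

**Corollary 5.2.** *A pseudo $S$-algebra corresponds to a strictifiable pseudo $T$-algebra if and only if it is equivalent to a strict $S$-algebra satisfying $\Lambda$.* ∎

## 6. The classification

In this section $\mathcal K$ is locally finitely presentable and $\lambda=\omega$. We take the objects occurring in laws from a fixed set of representatives of the finitely presentable objects. The next lemma adapts the proof of Mal'cev's theorem on quasivarieties [13].

**Lemma 6.1.** *Let $R$ be a finitary 2-monad and $\mathcal V$ a quasivariety of pseudo $R$-algebras. Let $\Lambda$ be the set of laws satisfied by all strict algebras in $\mathcal V$. Then every strict algebra $(A,a)$ satisfying $\Lambda$ lies in $\mathcal V$.*

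*Proof.* Let $W$ be finitely presentable, and let $g\ne1$ be an automorphism of a 1-cell $W\to A$. It suffices to find a strict $B\in\mathcal V$ and a strict morphism $h:A\to B$ with $hg\neq1$. For then the map from $A$ to the product of these algebras, over all $g$, is isofaithful.

Write $A$ as a directed colimit in $\mathcal K$ of finitely presentable objects, with injections $x_i:C_i\to A$. Passing to a cofinal subset, we may assume that $g$ comes from a compatible family of automorphisms $g_i$ of 1-cells $W\to C_i$.

Consider pairs $k=(i,\Phi)$, where $\Phi$ is a finite set of parallel pairs $D\rightrightarrows RC_i$ that have finitely presentable domains and are coequalized by $x_i^\sharp$. Put $(i,\Phi)\le(i',\Phi')$ if $i\le i'$ and the image of $\Phi$ is contained in $\Phi'$. This is a directed set. Let $\Gamma_k$ be the strict algebra obtained from $RC_i$ by universally coequalizing the pairs in $\Phi$.

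We claim that $A=\operatorname{colim}_k\Gamma_k$. Since $RA=\operatorname{colim}_iRC_i$, a cocone under the $\Gamma_k$ is a strict morphism $t:RA\to Z$ that coequalizes every pair with finitely presentable domain which $a$ coequalizes. Now $a$ coequalizes $1_{RA}$ and $\eta_Aa$. Testing on finitely presentable objects gives $t=(t\eta_A)a$. As $a$ is a split epimorphism in $\mathcal K$, this factorization through $a$ is unique, and $t\eta_A$ is a strict morphism. This proves the claim.

Each $k=(i,\Phi)$ defines a law $L_k$. Take $C=C_i$, combine the pairs in $\Phi$ into one pair using the coproduct of their domains, and take $\theta=\eta g_i$. The map $x_i$ shows that $A$ fails $L_k$, so $L_k\notin\Lambda$. Hence there are a strict $B_k\in\mathcal V$ and a strict morphism $h_k:\Gamma_k\to B_k$ that does not send the image of $g_i$ to an identity.

The maps $\Gamma_k\to\Gamma_l\xrightarrow{h_l}B_l$, for $l\ge k$, induce a strict morphism
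$$h:A=\operatorname*{colim}_k\Gamma_k\longrightarrow B=\operatorname*{colim}_k\prod_{l\ge k}B_l .$$
The algebra $B$ is a reduced product of the $B_l$, so it lies in $\mathcal V$. Suppose that $hg=1$. Since $W$ is finitely presentable, the image of $g_i$ would be an identity in $\prod_{l\ge k}B_l$ for some $k=(i,\Phi)$. This contradicts the choice of $h_k$. ∎

**Proof of Theorem C.** The argument works on any locally finitely presentable $\mathcal K$ satisfying (H).

$(1)\Rightarrow(2)$. The strictifiable pseudo $T$-algebras include the free algebras. They are closed under reduced products, since reduced products preserve strictness and equivalences. By Theorem 4.2 they form a quasivariety. Now apply Corollary 2.2. The same argument applies to a zigzag of weak equivalences of any length.

$(2)\Rightarrow(1)$. We use the following known fact. For every finitary 2-monad $S$ on $\mathcal K$ there is a weak equivalence $R\to S$, with $R$ finitary, such that every pseudo $R$-algebra is isomorphic to a strict one. One takes for $R$ the flexible replacement $S'$ of $S$; see [2, Theorem 4.2] and [10, §6].

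By Corollary 2.2, $\mathcal V$ corresponds to a quasivariety $\mathcal V_R$ containing the free $R$-algebras. Let $\Lambda$ be the set of laws satisfied by its strict members. The free algebras satisfy $\Lambda$, so Theorem 5.1 gives a weak equivalence $R\to T$ with $T$ finitary.

By Lemma 6.1, the strict $R$-algebras satisfying $\Lambda$ are exactly the strict members of $\mathcal V_R$. Every member of $\mathcal V_R$ is isomorphic to a strict member. Corollary 5.2 therefore identifies $\mathcal V_R$ with the class of strictifiable pseudo $T$-algebras. ∎

**Corollary 6.2.** *Coherence holds for all finitary 2-monads connected to $S$ by weak equivalences of finitary 2-monads if and only if the free algebras generate $\mathrm{Ps}\text{-}S\text{-}\mathrm{Alg}$ as a quasivariety.* ∎

## 7. Proofs of Theorems D and E

Several arguments use the 2-monad $SX=E+X$, for a fixed object $E$. Its strict algebras are the 1-cells $a:E\to A$. A pseudomorphism $f:(A,a)\to(B,b)$ carries an isomorphism $b\cong fa$.

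**Proof of Theorem D.** Choose $z:W\to A$ with an automorphism $g\ne1$. After precomposing, we may assume that $W$ is $\lambda$-presentable. Let $E$ be the copower $B(\mathbb Z^2)\cdot W$, and let $SX=E+X$. A strict $S$-algebra is an object with a 1-cell from $W$ and two commuting automorphisms $s,t$ of that 1-cell.

Taking $C=0$ and $D=B\mathbb Z\cdot W$, we obtain the law
$$s=t\ \Longrightarrow\ s=1 .$$
The endomorphism $(m,n)\mapsto(m,0)$ of $\mathbb Z^2$ induces a 1-cell $E+X\to E+X$ that fixes $s$ and sends $t$ to $1$. So every free algebra satisfies the law. Let $T$ be the 2-monad given by Theorem 5.1.

Make $A$ an $S$-algebra by putting $s=t=g$. Let $f:A\to B$ be a pseudomorphism to a strict $S$-algebra. In $B$, both $s$ and $t$ are the conjugate of $fg$ by the same isomorphism, so they are equal. If $B$ satisfies the law, then $fg=1$, and $f$ is not an equivalence. By Corollary 5.2, $T$ fails coherence. ∎

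**Proof of Theorem E(a).** Let $I$ denote the unit object in the first two cases, and the initial object in the third. Consider the statement:

> every automorphism of an object admitting a morphism to $I$ is an identity.

This is a law. Take $C$ freely generated by an arrow $v\to v'$ and an automorphism $\theta$ of $v$. Take $D=W=1$, $d_0=v'$ and $d_1=I$.

In the free algebras, any object with a morphism to $I$ is isomorphic to $I$, and $I$ has no non-trivial automorphism. In the monoidal cases this holds because morphisms preserve the length of lists. For finite colimits it holds because the free algebra is equivalent to the closure of the representable presheaves under finite colimits, where $I$ is the empty presheaf. So Theorem 5.1 applies.

The displayed statement is invariant under equivalence of pseudoalgebras. In all three cases it fails for finite-dimensional rational vector spaces. Now apply Corollary 5.2. ∎

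For (b) and (c) we need a presentation of $T$. Suppose that $SX=E+X$ on $\mathbf{Cat}$, and that there is a single law, with $C=\varnothing$ and $W=1$. A family of isomorphisms $\kappa_y:r\to u(y)$ extends $u$ to a functor in exactly one way that makes $\kappa$ natural. Thus $\mathbf M$ is the 2-category of models of the following presentation:

* constants forming a functor $E\to A$;
* an operation $u:A^D\to A$;
* a natural isomorphism $\kappa$ from the constant functor at $r$ to $u$;
* the equations $u(d_0)=u(d_1)$ and $\kappa_{d_1}=\kappa_{d_0}\theta$.

Compatibility of algebra 2-cells with $u$ is automatic, by naturality. So this is a presentation of $T$, and it is finite when $E$ and $D$ are finitely presented.

**Proof of Theorem E(b).** Put $E=(J+_{\operatorname{ob}J}J)+B\mathbb Z$. Let $d_0,d_1:J\to E$ be the two coprojections, and let $\theta$ be the generator of $\mathbb Z$.

We claim that $d_0\ne d_1$. It suffices to find two different functors out of $J$ that agree on objects. If every morphism of $J$ is an endomorphism, take the identity functor and the functor replacing every morphism by an identity. Otherwise choose $\chi:\operatorname{ob}J\to\mathbb Z$ that differs at the two ends of some morphism. Then take the functors $J\to B\mathbb Z$ given by $0$ and by $f\mapsto\chi(\operatorname{cod}f)-\chi(\operatorname{dom}f)$.

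It follows that the law "$d_0=d_1\Rightarrow\theta=1$" holds in every $E+X$. Let $T$ be the resulting 2-monad, which has a presentation of the required form.

Let $A=J+B\mathbb Z$, with the fold map $a:E\to A$. Suppose that $f:A\to B$ is an equivalence to a strict $S$-algebra, with $\beta:b\cong fa$. Since $d_0$ and $d_1$ agree on objects, $bd_0$ and $bd_1$ are obtained from $fad_0=fad_1$ by conjugating with the same components of $\beta$. So $bd_0=bd_1$, while $b\theta\ne1$. Thus $B$ fails the law, and Corollary 5.2 applies. ∎

**Proof of Theorem E(c).** By the Novikov–Boone theorem, there is a finitely presented group $G$ with unsolvable word problem. Let $E=B(G*G)$. For a word $w$, let $w_0,w_1$ be its images in the two free factors. With $D=B\mathbb Z$, consider the law
$$w_0=w_1\ \Longrightarrow\ w_0=1 .$$
It holds in every $E+X$. The resulting 2-monad $T_w$ has a finite presentation computable from $w$.

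If $w=1$ in $G$, every strict $S$-algebra satisfies the law. Since $S$ satisfies coherence by Power's theorem, so does $T_w$.

If $w\neq1$, consider the algebra $BG$ given by the fold map. It has $w_0=w_1\neq1$, as does every equivalent strict $S$-algebra. So $T_w$ fails coherence.

An algorithm deciding coherence would therefore solve the word problem in $G$. ∎

For (d), recall that a colax algebra has not necessarily invertible constraints $a\mu\Rightarrow a\circ Ta$ and $a\eta\Rightarrow1$. A lax morphism has a constraint $b\circ Tf\Rightarrow fa$. *Coherence for colax algebras* [11, 19] requires that the universal lax morphism from each colax algebra to a strict algebra have a left adjoint. We give a colax algebra for which no lax morphism to a strict algebra has one.

**Proof of Theorem E(d).** Let $\Pi X$ be the groupoid obtained by inverting all morphisms of $X$. The 2-functor $\Pi$ is finitary and idempotent. It preserves coproducts and does not change objects. So the free 2-monad on $\Pi$ is
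$$TX=X+\coprod_{n\ge1}\Pi X,$$
and it is finitary and preserves bijective-on-objects functors. A strict algebra is a category with an endofunctor $t$ that inverts every morphism. The $n$-th summand acts by $t^n$.

Let $A$ be the poset of natural numbers, with an arrow $n\to k$ when $n\ge k$. Define $a:TA\to A$ to be the identity on $A$ and constant at $n$ on the $n$-th copy of $\Pi A$.

Consider the summand of $T^2A$ with outer index $n$ and inner index $m$. If $n=0$, then $a\mu$ and $a\circ Ta$ agree on it. If $n\ge1$, they are constant at $n+m$ and at $n$ respectively. So there is a 2-cell $a\mu\Rightarrow a\circ Ta$. Also $a\eta=1$. The colax algebra axioms hold because $A$ is a poset.

Let $f:A\to(B,t)$ be a lax morphism to a strict algebra. It supplies morphisms $t^nf(0)\to f(n)$ for all $n\ge0$. For $n\ge1$, applying $t$ to the composite
$$t^{n-1}f(0)\to f(n-1)\to f(0)$$
gives an isomorphism $t^nf(0)\cong tf(0)$. Hence $tf(0)$ has a morphism to $f(n)$ for every $n\ge1$. A left adjoint to $f$ would send $tf(0)$ to a natural number greater than or equal to every $n$, which is impossible. ∎

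## References

1. J. Beck, *Distributive laws*, Lecture Notes in Math. 80 (1969), 119–140.
2. R. Blackwell, G. M. Kelly, A. J. Power, *Two-dimensional monad theory*, J. Pure Appl. Algebra 59 (1989), 1–41.
3. L. Coppey, *Algèbres de décompositions et précatégories*, Diagrammes (1980), supplement.
4. G. M. Kelly, *Structures defined by finite limits in the enriched context, I*, Cahiers Topologie Géom. Différentielle 23 (1982), 3–42.
5. G. M. Kelly, S. Lack, *Finite-product-preserving functors, Kan extensions, and strongly-finitary 2-monads*, Appl. Categ. Structures 1 (1993), 85–94.
6. G. M. Kelly, S. Lack, *Monoidal functors generated by adjunctions, with applications to transport of structure*, Fields Inst. Commun. 43 (2004), 319–340.
7. G. M. Kelly, A. J. Power, *Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads*, J. Pure Appl. Algebra 89 (1993), 163–179.
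8. M. Korostenski, W. Tholen, *Factorization systems as Eilenberg–Moore algebras*, J. Pure Appl. Algebra 85 (1993), 57–72.
9. S. Lack, *Codescent objects and coherence*, J. Pure Appl. Algebra 175 (2002), 223–241.
10. S. Lack, *Homotopy-theoretic aspects of 2-monads*, J. Homotopy Relat. Struct. 2 (2007); arXiv:math/0607646.
11. S. Lack, *Morita contexts as lax functors*, Appl. Categ. Structures 22 (2014); arXiv:1209.4436.
12. F. Lucatelli Nunes, *On biadjoint triangles*, Theory Appl. Categ. 31 (2016); arXiv:1606.05009.
13. A. I. Mal'cev, *Algebraic Systems*, Springer, 1973.
14. T. Nikolaus, *Algebraic models for higher categories*, Indag. Math. 21 (2011), 52–75.
15. A. J. Power, *A general coherence result*, J. Pure Appl. Algebra 57 (1989), 165–173.
16. R. Rosebrugh, R. J. Wood, *Distributive laws and factorization*, J. Pure Appl. Algebra 175 (2002), 327–353.
17. M. Shulman, *Not every pseudoalgebra is equivalent to a strict one*, Adv. Math. 229 (2012); arXiv:1005.1520.
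18. M. Štěpán, *Factorization systems and double categories*, arXiv preprint, May 2023.
19. M. Štěpán, *Lax structures in 2-category theory*, Ph.D. thesis, Masaryk University; arXiv:2504.04467.
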